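# When First-Order Safety Games Have First-Order Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order (FO) safety games model controller synthesis for systems with unboundedly many agents. The aim is a winning strategy that is itself an FO formula. We characterize the hereditary classes of topologies, of any arity, over which this aim can always be met for games with universal assertions and quantifier-free updates of unary predicates. Every such class falls into one of two cases. In the first, all winning regions are universally definable, and every game has an optimal strategy definable in FO logic from an arbitrary order on the agents. Regions and strategies are then computable whenever membership in the class is decidable. In the second, some game has no optimal strategy even in non-uniform AC⁰. The first case includes every labelled well-quasi-ordered class, such as ordered lines, rings, trees and cographs. The main step is a Hilbert choice operator: if monadic second-order quantifiers can be eliminated within the universal fragment over a class, then the lexicographically greatest solution of every universal formula is FO definable from the order.

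## 1 Introduction

Suppose that a network can be kept safe, whatever its size. Is there one formula that tells every node what to do? Can that formula be found automatically, and how does the answer depend on the shape of the network?

Seidl, Müller and Finkbeiner [1] introduced FO safety games to study such questions. States are relational structures. Reachability player $\mathcal A$ supplies some input predicates, and safety player $\mathcal B$ supplies the others. They showed that a safe game need not have an FO winning strategy. They obtained such strategies for certain purely monadic games, and for universal invariants of a restricted shape to which Ackermann's lemma [2] applies. That shape excludes constraints as simple as mutual exclusion.

**Example 1.** In Fig. 1, the nodes of an undirected graph $E$ request a resource through $A$ and are granted it through $B$.

```
0 → 1:  Old(y) := Wait(y);   Wait(y) := Wait(y) ∨ A(y)
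1 → 0:  Use(y) := B(y);      Wait(y) := Wait(y) ∧ ¬B(y)
```
*Fig. 1. A scheduling game. All three predicates are initially empty.*

At point 0 we assert that neighbours never use the resource together and that no request is passed over twice:

$$\forall x,y.\ \neg(E(x,y)\wedge \mathit{Use}(x)\wedge \mathit{Use}(y))\ \wedge\ \neg(\mathit{Old}(x)\wedge \mathit{Wait}(x)).$$

On a bipartite graph, $\mathcal B$ wins by serving the two sides in turn. If all nodes request at once, her first grant must be one side of a bipartition. So she wins exactly on the bipartite graphs, and must 2-colour them to do so. No FO formula does this on all paths, even with an order on the nodes. ∎

We identify the classes of topologies on which this difficulty never arises. They are exactly those on which every game has a *cutoff*, meaning that every lost position contains a lost position of bounded size (Theorem 1). On these classes one algorithm, which needs only a membership test for the class, computes the weakest inductive invariant and an FO strategy. The assertion may be any universal formula. The strategy uses process identifiers to break symmetry and is correct for every assignment of identifiers. On every other hereditary class, some game forces $\mathcal B$ to compute parity.

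The strategy is greedy: scan the agents by identifier, and put each into $B$ if a winning move is still possible. This process is sequential, and on general graphs it is P-complete already for independent sets [3]. We show that cutoffs collapse it to a single FO formula.

Sections 2 and 3 introduce the games and state the main theorem. Section 4 computes invariants. Section 5 constructs the choice operator, and Section 6 proves the lower bounds. Section 7 discusses related work and Section 8 concludes. The appendices contain an undecidability proof and an application to partial information.

## 2 First-Order Transition Systems over Topologies

Fix a finite relational signature $\sigma$ of any arity. A *topology* is a finite nonempty $\sigma$-structure. Throughout, $\mathcal C$ is a class of topologies that is *hereditary*, that is, closed under isomorphism and induced substructures. It is *effective* if membership is decidable. For instance, the finite models of a universal sentence form an effective class.

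A *vocabulary* adds to $\sigma$ finitely many unary predicates and finitely many constants, called *registers*. A *state* is an expansion of a member of $\mathcal C$ to a vocabulary. A *substate* $s|_Z$ is the restriction of $s$ to a nonempty set $Z$ containing the values of all registers. Formulas may use equality. A formula is *universal* if it is equivalent to one of the form $\forall\bar x.\varphi$ with $\varphi$ quantifier-free.

A *transition system* is a finite control-flow graph. Each edge carries one of the following:

- a *test* $\gamma$, where $\gamma$ is a quantifier-free sentence;
- an assignment $c:=*$ of an arbitrary element to a register $c$;
- an *update* $\theta$, which simultaneously sets $P(y):=\varphi_P(y)$ for the added unary predicates $P$. The formulas $\varphi_P$ are quantifier-free and may mention unary *input predicates*.

The topology does not change. We write $\Psi\theta$ for the result of substituting $\varphi_P$ for each $P$ in $\Psi$. Assignments $c:=*$ are absent from [1] and are taken from the language of Ivy [4].

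A set $W$ of states is *hereditary* if it is closed under isomorphism and substates. An *obstruction* of $W$ is a state outside $W$ whose proper substates all lie in $W$. A *cutoff* of $W$ is an upper bound on the size of its obstructions. Equivalently, $k$ is a cutoff if every state outside $W$ has a substate of size at most $k$ outside $W$.

The class $\mathcal C$ is *labelled well-quasi-ordered* (lwqo) if, for every finite set of unary predicates, every infinite sequence of expansions of members of $\mathcal C$ has a term that embeds into a later term.

**Lemma 1.**

1. *A hereditary set of states has a cutoff iff it is defined, among the states, by a universal sentence. A universal sentence with $m$ variables, over $r$ registers, has cutoff $m+r+1$.*
2. *If $\mathcal C$ is effective, it is decidable whether one universal sentence implies another in all states.*
3. *If $\mathcal C$ is lwqo, every hereditary set of states has a cutoff.*

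*Proof.* A universal sentence can forbid finitely many obstructions. Conversely, a violation of a universal sentence persists in any substate containing the violating tuple. This proves (1). For (2), it suffices to inspect the states up to the cutoff of the second sentence. For (3), regard registers as singleton predicates. Non-isomorphic obstructions do not embed into each other, so there are only finitely many. ∎

**Example 2.** The following classes are lwqo and effective:

- lines given by their order, and rings given by their ternary cyclic order [5];
- forests given by their ancestor relation [6];
- graphs of tree-depth at most $k$ [7];
- cographs [8].

A hereditary class of graphs is lwqo as soon as it is well-quasi-ordered with two labels [9, 10]. ∎

## 3 First-Order Safety Games

A *game over $\mathcal C$* is a transition system together with a universal assertion $I[v]$ at every program point $v$. Each update belongs to one of the players. An $\mathcal A$-update may read several input predicates. A $\mathcal B$-update reads one input predicate $B$; several can be read on consecutive edges.

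Player $\mathcal A$ chooses the edges, the values in assignments $c:=*$, and his own inputs. A test edge is available only if the test holds. Player $\mathcal B$ chooses $B$. She loses a play if it reaches a position $(v,s)$ with $s\not\models I[v]$. She wins all other plays, including those that get stuck.

The *winning region* $W[v]$ consists of the states $s$ such that $\mathcal B$ has a winning strategy from $(v,s)$. The game is *safe* for an initial condition $\mathsf{Init}$ if all states satisfying $\mathsf{Init}$ are winning at the start point.

For an edge $e$, the weakest precondition $\mathrm{wp}_e(\Psi)$ is

$$\gamma\to\Psi,\qquad \forall x.\Psi[x/c],\qquad \forall\bar A.\Psi\theta,\qquad \exists B.\Psi\theta$$

for a test, an assignment, an $\mathcal A$-update and a $\mathcal B$-update, respectively. Identifying sentences with sets of states, put

$$W^0[u]=I[u],\qquad W^{h+1}[u]=W^h[u]\ \cap\bigcap_{e:\,u\to v}\mathrm{wp}_e(W^h[v]).\tag{1}$$

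On each topology the game is finite. Hence $W=\bigcap_h W^h$. We call a positional strategy *optimal* if it wins from every winning position. This holds iff its moves from winning positions stay in $W$.

**Lemma 2.** *All sets $W^h[v]$ and $W[v]$ are hereditary.*

*Proof.* The sets $I[v]$ are hereditary, so it suffices to show that $\mathrm{wp}_e$ preserves heredity. Tests and updates are quantifier-free and therefore commute with restriction. A choice of $\mathcal A$ in a substate extends to a choice in the full state. A choice of $\mathcal B$ in the full state restricts to one in the substate. ∎

An *FO(<) strategy* assigns to each $\mathcal B$-update an FO formula $\psi(y)$ over the vocabulary and a new symbol $<$. It is optimal if playing $B=\{y:\psi(y)\}$ is optimal on every topology with *every* linear order. Some such device is needed, since in Example 1 the two ends of a single edge must be treated differently.

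An optimal strategy is *maximal* if, from a winning position, its choice is never properly contained in another winning choice. Whenever a weakest choice in the sense of [1] exists, a maximal strategy makes it.

We call $\mathcal C$ *tame* if all winning regions of all games over $\mathcal C$ have cutoffs.

**Theorem 1.** *For every hereditary class $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ is tame.*
2. *Every game over $\mathcal C$ has a maximal optimal FO(<) strategy.*
3. *Every game over $\mathcal C$ has an optimal FO(<) strategy.*
4. *Every game over $\mathcal C$ has an optimal strategy computed by Boolean circuits of constant depth and polynomial size. The circuits have unbounded fan-in, read the unary predicates, and may depend arbitrarily on the topology, the edge and the register values.*

*Every lwqo class is tame. If $\mathcal C$ is tame and effective, then universal sentences for the winning regions and a strategy as in (2) can be computed from the game. In that case safety is decidable for all $\exists^*\forall^*$ initial conditions.*

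That lwqo classes are tame follows from Lemmas 1 and 2. The implication (2) ⇒ (3) is trivial. For (3) ⇒ (4), fix an order on each topology and replace quantifiers by gates. The remaining claims are proved in Sections 4–6.

## 4 Inferring Universal Invariants

We say that $\mathcal C$ *admits elimination* if $\exists B.\Phi$ has a cutoff for every vocabulary and every universal sentence $\Phi$ with an additional unary predicate $B$. Tame classes admit elimination. Indeed, $\exists B.\Phi$ is the winning region at the source of a single edge $Q(y):=B(y)$ whose target asserts $\Phi[Q/B]$.

This definition provides no way to find the cutoff. The next lemma recognizes one by a local consistency test.

**Lemma 3.** *If $\mathcal C$ is effective and admits elimination, then a universal sentence equivalent to $\exists B.\Phi$ in all states can be computed from $\Phi$.*

*Proof.* Add unary predicates $P,N$. Let $H$ consist of the states $(s,P,N)$ for which $\Phi$ has a solution $B$ with $P\subseteq B$ and $B\cap N=\emptyset$. By assumption, $H$ has a cutoff.

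Let $\Phi$ have $m$ variables and let there be $r$ registers. For $k\ge m+r+1$, let $H_k$ consist of the states whose substates of size at most $k$ all lie in $H$. Then $H\subseteq H_k$, with equality for large $k$. A universal sentence for $H_k$ is computable by exhaustive search. Consider the condition

> $(*)$ for all $(s,P,N)\in H_k$ and all elements $x$, at least one of $(s,P\cup\{x\},N)$ and $(s,P,N\cup\{x\})$ lies in $H_k$.

With $x$ as a new register, this is an implication between universal sentences. It is decidable by Lemma 1.

If $H_k=H$, then $(*)$ holds. Conversely, assume $(*)$. Any member of $H_k$ can then be extended within $H_k$ until $P\cup N$ is the whole universe. In every substate of size at most $k$, the sets $P$ and $N$ are now disjoint and $P$ solves $\Phi$. By the choice of $k$, the same holds in the whole state. Thus $H_k=H$.

So we increase $k$ until $(*)$ holds, and substitute *false* for $P$ and $N$ in the sentence for $H_k$. ∎

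**Theorem 2.** *If $\mathcal C$ is tame and effective, universal sentences for the winning regions of a game are computable. Safety is decidable for $\exists^*\forall^*$ initial conditions.*

*Proof.* For universal $\Psi$ we can compute a universal sentence for $\mathrm{wp}_e(\Psi)$. This is immediate for tests and assignments. For $\mathcal B$-updates it is Lemma 3. The set $\forall\bar A.\Psi\theta$ has the cutoff that Lemma 1 gives for $\Psi\theta$, so we can list its obstructions.

Hence every stage of (1) is computable, and we can test whether $W^{h+1}=W^h$. The sets $W[v]$ have finitely many obstructions up to isomorphism, and each is excluded at some finite stage. As the stages are hereditary, the iteration reaches $W$.

To decide whether $\mathsf{Init}$ implies the sentence for the start point, treat its existential variables as registers and apply Lemma 1. ∎

## 5 Hilbert's Choice Operator for Universal Formulas

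Knowing the winning region does not yet tell $\mathcal B$ how to stay inside it. For that we need a formula $\psi$ with $\exists B.\Phi\leftrightarrow\Phi[\psi/B]$, which [1] calls a second-order Hilbert choice operator.

Given a linear order, write $X_{<t}=\{x\in X:x<t\}$, and define $X_{\le t}$ likewise. For distinct finite sets, $X$ is *lexicographically greater* than $Y$ if the least element of their symmetric difference lies in $X$. The lexicographically greatest solution of $\Phi$ is maximal under inclusion.

**Theorem 3.** *Let $\mathcal C$ admit elimination, and let $\Phi$ be a universal sentence with an additional unary predicate $B$. There is an FO(<) formula $\psi(y)$ that defines the lexicographically greatest solution of $\Phi$ in every state that has a solution, under every linear order. If $\mathcal C$ is effective, $\psi$ is computable from $\Phi$.*

The hypothesis concerns only sentences that do not mention $<$, and it is usually destroyed by adding an arbitrary order. For example, lines with a second order encode all permutations. The proof must therefore reduce a statement about the order to one without it.

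We use **Beth's definability theorem** [11]. Let $T(S)$ be an FO theory with a distinguished unary predicate $S$. Suppose that every structure for the other symbols, finite or infinite, has at most one expansion to a model of $T(S)$. Then there is a formula $\psi$ without $S$ such that $T(S)\vdash\forall y.(S(y)\leftrightarrow\psi(y))$.

**Conflicts.** Call a set $X$ *feasible* in a state if it is contained in a solution of $\Phi$. Feasibility is expressed by $\exists B.(\Phi\wedge X\subseteq B)$. It therefore has a cutoff $d\ge1$ and a universal definition. Negate this definition and substitute $\bigvee_i y=x_i$ for $X(y)$. We obtain an *existential* formula $\kappa(x_1,\dots,x_d)$ saying that $\{x_1,\dots,x_d\}$ is infeasible.

In any structure, call $\{x_1,\dots,x_d\}$ a *conflict* if $\kappa(x_1,\dots,x_d)$ holds. The $x_i$ need not be distinct.

In a state $s$ that has a solution, a set is feasible iff it contains no conflict. One direction is clear. For the other, let $X$ be infeasible. There is a substate $s|_Z$ with $|Z|\le d$ in which $X\cap Z$ is infeasible. Solutions restrict to substates, so $X\cap Z$ is infeasible in $s$. It is nonempty because $s$ has a solution. Hence it is a conflict.

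**An implicit definition.** Let $G(S)$ be the FO(<) sentence stating the following.

- **(G1)** $S$ contains no conflict.
- **(G2)** If $v\notin S$, then $S_{<v}\cup\{v\}$ contains a conflict.
- **(G3)** For every set $Y$ of at most $d$ elements, if $S_{\le t}\cup Y$ contains a conflict for some $t$, then there is a least such $t$.

The lexicographically greatest solution $S$ in an ordered state satisfies $G$. Here (G1) is clear and (G3) follows from finiteness. If (G2) failed at $v$, a solution containing $S_{<v}\cup\{v\}$ would be lexicographically greater than $S$.

Let $T$ be the theory saying that $<$ is a linear order with a least element, and that no finite $\sigma$-structure outside $\mathcal C$ occurs as an induced substructure. We must show that $G$ determines $S$ in all models of $T$.

In a finite model this is easy: consider the least element on which two candidates differ. In an infinite model there may be no such element. Axiom (G3) supplies minima for each candidate separately, but says nothing about their difference.

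**Example 3.** Suppose that the conflicts are the edges of a graph, and that $S\neq S'$ both satisfy $G$. Choose $v_0$ in exactly one of them. Let $v_{i+1}$ be the least neighbour of $v_i$ in the set that omits $v_i$. It exists by (G2) and (G3), and $v_{i+1}<v_i$.

By (G1), the $v_i$ alternate between $S\setminus S'$ and $S'\setminus S$, and those of equal parity are non-adjacent. If $j>i+1$ and the parities differ, then $v_j$ is not adjacent to $v_i$, by minimality of $v_{i+1}$. So the $v_i$ form an infinite induced path.

Beth's theorem now shows that the greedy maximal independent set is FO(<) definable on the graphs with no induced $k$-vertex path, for every fixed $k$. ∎

With larger conflicts, following one disagreement at a time fails, because elements met earlier can combine to create shortcuts. We instead minimize over entire derivations of a disagreement.

**Lemma 4.** *In every model of $T$, at most one set satisfies $G$.*

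*Proof.* Let $M$ be the universe of the model. Suppose that $S\ne S'$ both satisfy $G$. Let $\Delta$ be their symmetric difference and fix $a\in\Delta$. For $v\in\Delta$, let $R^v$ be the one of $S,S'$ that does not contain $v$.

For $F,L\subseteq M$, let $\mathrm{cl}(F,L)$ be the least set $D$ such that

- **(D1)** $L\cup(F\setminus\Delta)\subseteq D$;
- **(D2)** if $v\in F\cap\Delta$ and $\{v\}\cup(D\cap R^v)$ contains a conflict, then $v\in D$.

Thus the elements of $L$ are assumed, while a disputed element of $F$ must be derived from a reason for its rejection. The operator is monotone in both arguments, and $\mathrm{cl}(F,L)\subseteq F\cup L$. Every member of the closure has a finite derivation. We need four further facts.

**(a)** *$\mathrm{cl}(F\cup F',L)\subseteq\mathrm{cl}(F,F'\cup L)$.*

The right-hand side satisfies (D1) and (D2) for the arguments on the left.

**(b)** *$\mathrm{cl}(F,M_{\le t})\subseteq\mathrm{cl}(F\cup\{t\},M_{<t})$.*

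It suffices to show that the right-hand side contains $t$. If $t\notin\Delta$, use (D1). Otherwise apply (G2) to $R^t$ and use (D2).

**(c)** *If $a\in\mathrm{cl}(F,M_{<t})$, then $a\in\mathrm{cl}(F,M_{\le t'})$ for some $t'<t$.*

We first note that $\mathrm{cl}(F,\emptyset)=F\setminus\Delta$. Indeed, for $v\in\Delta$ we have $(F\setminus\Delta)\cap R^v\subseteq S\cap S'$, and $\{v\}\cup(S\cap S')$ contains no conflict by (G1). So (D2) never applies. Consequently a derivation of $a$ uses a finite *nonempty* subset of $M_{<t}$. Let $t'$ be its maximum.

**(d)** *If $F$ is finite and contains $a$, there is a least $t$ with $a\in\mathrm{cl}(F,M_{\le t})$.*

The condition on $t$ holds iff there is a sequence $v_1,\dots,v_l=a$ of distinct elements of $F$ such that each $v_i$ satisfies one of the following:

- $v_i\notin\Delta$;
- $v_i\le t$;
- $v_i\in\Delta$, and $\{v_i\}\cup\big(\{v_1,\dots,v_{i-1}\}\cap R^{v_i}\big)\cup R^{v_i}_{\le t}$ contains a conflict.

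Call a subset of $M$ a *ray* if it is empty or of the form $\{t:t\ge b\}$. The set $M$ is a ray, and rays are closed under finite unions and intersections. Each of the three conditions holds on a ray of values $t$. For the third, apply (G3) for $R^{v_i}$ to the subsets of size at most $d$ of the finite part. There are finitely many sequences, so the values $t$ in question form a ray. This ray contains $a$, which proves (d).

We now construct $t_0>t_1>t_2>\cdots$ such that, with $F_n=\{t_0,\dots,t_n\}$,

$$a\in\mathrm{cl}(F_n,M_{<t_n})\quad(n\ge0),\qquad a\notin\mathrm{cl}(F_{n-1},M_{<t_n})\quad(n\ge1).\tag{2}$$

Put $t_0=a$. The first condition holds by (b) with $F=\emptyset$. Given $t_0,\dots,t_n$, use (d) to choose the least $t_{n+1}$ with $a\in\mathrm{cl}(F_n,M_{\le t_{n+1}})$. By (c) and the first condition for $n$, we have $t_{n+1}<t_n$. The first condition for $n+1$ follows from (b). The second follows from (c) and the minimality of $t_{n+1}$.

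Every element chosen after $t_0$ is needed to derive $a$. For $1\le j\le n$, the elements $t_{j+1},\dots,t_n$ and all of $M_{<t_n}$ lie below $t_j$. By (a) and (2),

$$\mathrm{cl}(F_n\setminus\{t_j\},M_{<t_n})\ \subseteq\ \mathrm{cl}(F_{j-1},M_{<t_j})\ \not\ni\ a.\tag{3}$$

We can now forget the order. Extend the vocabulary by unary predicates $S,S',F,L$ and a register $a$. Let $\Theta(D)$ be the conjunction of (D1), (D2) and $\neg D(a)$. Since $\kappa$ is existential and occurs only in a premise, $\Theta$ is universal. It does not mention $<$. By assumption, $\exists D.\Theta$ has a cutoff $k$.

Take $n>k$, and interpret $F$ as $F_n$ and $L$ as $M_{<t_n}$. By (2), $a$ has a finite derivation. Its elements, the witnesses for its uses of $\kappa$, and the register values induce a finite structure. By $T$ this structure is a state, and it violates $\exists D.\Theta$. So it has a substate $s'$ of size at most $k$ that violates $\exists D.\Theta$.

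The state $s'$ omits some $t_j$ with $1\le j\le n$. It therefore remains a substructure of the model when $F$ is reinterpreted as $F_n\setminus\{t_j\}$. By (3), the model then satisfies $\exists D.\Theta$. As $\Theta$ is universal, so does $s'$. This is a contradiction. ∎

*Proof of Theorem 3.* By Lemma 4 and Beth's theorem, there is a formula $\psi$ without $S$ such that

$$T\cup\{G(S)\}\vdash\forall y.(S(y)\leftrightarrow\psi(y)).$$

Every ordered state that has a solution, expanded by its lexicographically greatest solution, is a model of these axioms. Hence $\psi$ defines that solution.

If $\mathcal C$ is effective, then $d$ and $\kappa$ are computable by Lemmas 1 and 3, and $T$ is recursive. We find $\psi$ by enumerating proofs. ∎

*Proof of (1) ⇒ (2) in Theorem 1.* Let the universal sentence $\Psi_v$ define $W[v]$. For a $\mathcal B$-update $\theta$ leading to $v$, the winning choices are the solutions of the universal sentence $\Psi_v\theta$. From a winning position there is at least one. Theorem 3 provides a formula that selects a maximal one. For effective $\mathcal C$, Theorems 2 and 3 compute it. ∎

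If arbitrary hereditary constraints are admitted, definable choice characterizes lwqo classes.

**Corollary 1.** *A hereditary class $\mathcal C$ is lwqo iff for every hereditary set $H$ of states $(s,B)$, over any vocabulary, some FO(<) formula defines a set $B$ with $(s,B)\in H$ whenever one exists.*

*Proof.* If $\mathcal C$ is lwqo, apply Lemma 1 and Theorem 3. Otherwise there is an infinite antichain $s_1,s_2,\dots$ of states. For $J\subseteq\mathbb N$, let $B_i$ be the universe of $s_i$ if $i\in J$, and empty otherwise. Let $H_J$ be the hereditary closure of the states $(s_i,B_i)$. The only choice for $s_i$ in $H_J$ is $B_i$. So different sets $J$ need different formulas, and there are only countably many formulas. ∎

**Remark.** Over an lwqo class, the topology may also change during a play. Allow quantifier-free updates of $\sigma$, and $\mathcal A$-inputs of any arity, and suppose that the finite models of the assertions have their $\sigma$-reducts in $\mathcal C$. If $\Psi$ defines $W^h[v]$ among the states, then $\Psi\wedge I[v]$ defines it among all finite structures. The same holds for $W[v]$, which has a cutoff by Lemmas 1 and 2. With these sentences, the proofs of Theorem 2 and of (1) ⇒ (2) apply unchanged.

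## 6 Games without Cutoffs

Assertions are universal, so player $\mathcal A$ normally has no way to demonstrate that he has visited every element. An obstruction gives him one: he wins on the whole of it and on no proper part. This proves (4) ⇒ (1), the last part of Theorem 1.

**Theorem 4.** *If $\mathcal C$ is not tame, then some game over $\mathcal C$ has no optimal strategy computed by circuits of constant depth and polynomial size.*

*Proof.* Let $\mathcal T$ be a game in which $W[u]$ has arbitrarily large obstructions. Add predicates $X,Q,U$ and a register $c$.

Obtain $\mathcal T|U$ from $\mathcal T$ by relativizing the quantifiers of all assertions to $U$, and by following each assignment $x:=*$ with the test $U(x)$. All new program points, here and below, assert *true*. Suppose that $U$ is nonempty and contains the values of the registers of $\mathcal T$. Since tests and updates commute with restriction, $(u,s)$ is winning in $\mathcal T|U$ iff $(u,s|_U)$ is winning in $\mathcal T$. In the latter position the added symbols are ignored.

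Consider the following game. The bit $b$ is stored in the program point, and case distinctions are implemented by tests.

```
Q(y) := B(y);  U(y) := false;  b := Q(c)
repeat one or more times:
    c := *;  test ¬U(c);  U(y) := U(y) ∨ y = c
    if X(c) then b := ¬b
test that b holds and that all registers of T lie in U
continue at point u of T|U
```

Start from an obstruction $s$ of $W[u]$ of size $n$, with a fixed value $c_0$ of $c$ and an arbitrary set $X$. The loop does not change the predicates and registers of $\mathcal T$.

If $\mathcal A$ enters $\mathcal T|U$ with $U$ a proper subset of the universe, then $\mathcal B$ can win, because $s$ is an obstruction. If he enters with $U$ the whole universe, then he can win. To do so he must visit every element exactly once, and he then passes the final test iff $B(c_0)+|X|$ is odd.

Thus the initial position is winning for $\mathcal B$, and her winning first moves are exactly those with

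$$B(c_0)\equiv|X|\pmod 2.$$

Every optimal strategy therefore computes the parity of $n$ bits, for infinitely many $n$. Circuits of any fixed depth need size $2^{n^{\Omega(1)}}$ for this [12]. ∎

The hard move is the first of the play, so access to the history does not help $\mathcal B$. If cutoffs already fail for a single second-order quantifier, decidability is lost as well.

**Theorem 5.** *If $\mathcal C$ does not admit elimination, then safety of games over $\mathcal C$ is undecidable, even for $\mathsf{Init}=\mathit{true}$.*

The proof is in Appendix A.

## 7 Related Work

Seidl, Müller and Finkbeiner [1, Section 6] reduce the construction of a weakest choice operator to quantifier elimination for formulas in a certain normal form. The solutions of such formulas are closed under union. Their normal-form lemma is stated for all universal formulas, but cannot hold in that generality: the solutions of $\forall x,y.\neg(E(x,y)\wedge B(x)\wedge B(y))$ are not closed under union. Theorem 3 reduces choice to elimination for all universal formulas with unary $B$. Their monadic games allow quantified updates but have no topology, and are incomparable with ours.

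Witnesses for second-order quantifier elimination are studied by Wernhard [13] and by Achammer, Hetzl and Schmidt [14]. The latter extract witnesses from terminating runs of the SCAN algorithm. These are fixpoint formulas in general, and first-order under conditions on the run. Uniformization in monadic second-order logic, and its use in synthesis, are treated in [15, 16]. There the choice is itself defined in second-order logic.

Termination of fixpoint iterations by well-quasi-ordering is classical. It was developed for games by Abdulla, Bouajjani and d'Orso [17] and by Bertrand and Schnoebelen [18]. Padon et al. [19] used it to infer universal invariants of FO transition systems. Theorem 2 follows this line, and the test in Lemma 3 is the passage from local to global consistency known from constraint solving [20]. The new contributions are the definability of strategies and its converse.

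Parameterized synthesis has been approached through cutoffs for token-passing networks [21] and through automata learning [22]. The former seeks distributed implementations, whereas our strategies may quantify over the whole state.

Beth's theorem fails over finite structures [23], which is why Lemma 4 must handle infinite ones. Appendix A uses the familiar device of lossy zero tests followed by a check that nothing was lost, as in work on lossy counter machines [24]. Appendix B applies Reif's subset construction [25] to each element separately.

## 8 Conclusion

For the games considered here, a hereditary class of topologies guarantees FO strategies exactly when it guarantees universal winning regions. On every effective class of this kind, including all effective lwqo classes, synthesis is fully automatic. On every other hereditary class, some game defeats even non-uniform constant-depth circuits.

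Three questions remain. First, our choice operator selects unary predicates, and we do not know whether lwqo classes admit FO(<) choice in every arity. Second, lwqo implies tameness and tameness implies elimination, but we have proved neither converse. The converse of the second implication would make tameness equivalent to decidable safety for effective classes. Third, the formulas are found by proof search, and we give no bound on their size.

## References

1. H. Seidl, C. Müller, B. Finkbeiner. How to win first-order safety games. VMCAI 2020. arXiv:1908.05964.
2. W. Ackermann. Untersuchungen über das Eliminationsproblem der mathematischen Logik. *Math. Ann.* 110, 1935.
3. S. A. Cook. A taxonomy of problems with fast parallel algorithms. *Inform. Control* 64, 1985.
4. O. Padon, K. L. McMillan, A. Panda, M. Sagiv, S. Shoham. Ivy: safety verification by interactive generalization. PLDI 2016.
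5. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
6. J. B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. *Trans. AMS* 95, 1960.
7. G. Ding. Subgraphs and well-quasi-ordering. *J. Graph Theory* 16, 1992.
8. A. Atminas, V. Lozin. Labelled induced subgraphs and well-quasi-ordering. *Order* 32, 2015.
9. M. Dumas, A. Lopez. Well-quasi-ordered classes of bounded clique-width. LICS 2026. arXiv:2601.18571.
10. J. Duron, N. Mählmann, S. Toruńczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939.
11. E. W. Beth. On Padoa's method in the theory of definition. *Indag. Math.* 15, 1953.
12. J. Håstad. Almost optimal lower bounds for small depth circuits. STOC 1986.
13. C. Wernhard. The Boolean solution problem from the perspective of predicate logic. arXiv:1706.08329.
14. F. Achammer, S. Hetzl, R. A. Schmidt. Computing witnesses using the SCAN algorithm. arXiv:2604.27939.
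15. S. Lifsches, S. Shelah. Uniformization and Skolem functions in the class of trees. arXiv:math/9412231.
16. O. Drucker, A. Rabinovich. Synthesis of infinite state systems. arXiv:2501.08713.
17. P. A. Abdulla, A. Bouajjani, J. d'Orso. Monotonic and downward closed games. *J. Logic Comput.* 18, 2008.
18. N. Bertrand, Ph. Schnoebelen. Computable fixpoints in well-structured symbolic model checking. *Formal Methods Syst. Des.* 43, 2013.
19. O. Padon, N. Immerman, S. Shoham, A. Karbyshev, M. Sagiv. Decidability of inferring inductive invariants. POPL 2016.
20. R. Dechter. From local to global consistency. *Artif. Intell.* 55, 1992.
21. S. Jacobs, R. Bloem. Parameterized synthesis. *Log. Methods Comput. Sci.* 10(1), 2014.
22. O. Markgraf, C.-D. Hong, A. W. Lin, M. Najib, D. Neider. Parameterized synthesis with safety properties. arXiv:2009.13459.
23. Y. Gurevich. Toward logic tailored for computational complexity. In *Computation and Proof Theory*, Springer, 1984.
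24. R. Mayr. Undecidable problems in unreliable computations. *Theoret. Comput. Sci.* 297, 2003.
25. J. H. Reif. The complexity of two-player games of incomplete information. *J. Comput. Syst. Sci.* 29, 1984.

## A Proof of Theorem 5

Let $\Phi=\forall y_1\dots y_m.\varphi$, with $m\ge1$ and $\varphi$ quantifier-free, be such that $\exists B.\Phi$ has arbitrarily large obstructions. Given a deterministic two-counter machine, we construct a game that is safe iff the machine does not halt from empty counters.

The game modifies only fresh predicates and registers. In an initial state $s$, let $K$ be the set of values of the original registers. Call a set $Z\supseteq K$ *solvable* if $Z$ is empty or $s|_Z\models\exists B.\Phi$. Subsets of solvable sets are solvable, provided that they contain $K$.

A predicate $U$ is first set to the whole universe and afterwards only shrinks. For a quantifier-free condition $\alpha$, the command **for** $x$ **with** $\alpha(x)$ **do** *body* abbreviates the following, where each loop has its own predicate $V$.

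```
V(y) := false
repeat any number of times:
    x := *;  test U(x) ∧ α(x);  V(y) := V(y) ∨ y = x;  body
U(y) := U(y) ∧ (V(y) ∨ ¬α(y))
```

In our uses, the body does not affect $\alpha$. So after the loop, the body has been executed for every element that satisfies $\alpha$ and remains in $U$.

**Phase 1** is

```
for x with x ∉ K do
    P(y) := A(y)
    for y₁ with y₁ ≠ x do … for yₘ with yₘ ≠ x do
        test φ[P/B]
```

Let $U_1$ be the value of $U$ after this phase. If $K\subseteq U_1$, then $U_1\setminus\{x\}$ is solvable for every $x\in U_1\setminus K$. A solution is the restriction of a set $P$ chosen for $x$.

**Phase 2** simulates the machine on two predicates $C_1,C_2$, which are first emptied. An increment adds to $C_i$ an element of $U\setminus C_i$. A decrement removes an element of $C_i$. In both cases the element is picked by an assignment followed by a test. Player $\mathcal A$ may always take the zero branch of an instruction, but that branch executes $U:=U\setminus C_i$. Since $C_i\subseteq U_1$, an incorrect zero branch leaves $U$ a proper subset of $U_1$.

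**Phase 3** is entered when the simulation halts. It tests $K\subseteq U$, executes $Q(y):=B(y)$, and asserts $\Phi[Q/B]$ relativized to $U$. All other assertions are *true*.

Suppose that the machine does not halt. A play that passes the test in Phase 3 has taken an incorrect zero branch. Hence $K\subseteq U\subseteq U_1\setminus\{x\}$ for some $x\in U_1\setminus K$. So $U$ is solvable, and $\mathcal B$ wins by playing a solution.

Suppose that the machine halts. Start from an obstruction with at least two elements, and with more elements than any counter value in the run. Player $\mathcal A$ can complete Phase 1 without shrinking $U$, because every proper substate is solvable. He then simulates the machine correctly. In Phase 3, $U$ is the whole universe, which is not solvable. So $\mathcal B$ loses. ∎

## B Games with Hidden Predicates

The conclusion of [1] asks for the synthesis of strategies that use only *admissible* predicates and may depend on the history. Theorem 1 gives an answer when secrets are local to agents.

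Divide the unary predicates into admissible and hidden ones, the latter initially empty. Player $\mathcal B$ observes the ordered topology, the edges taken, the registers, the admissible predicates and her own moves. She does not observe the inputs of $\mathcal A$.

The game has *local secrets* if tests contain no hidden predicates, and updates apply hidden predicates and $\mathcal A$-inputs only to the formal parameter $y$. Assertions may be arbitrary universal sentences.

**Corollary 2.** *Let $\mathcal C$ be tame and effective. For a game with local secrets, one can compute a universal sentence describing the initial states from which $\mathcal B$ can win using only her observation history. One can also compute a strategy that wins from all these states. It is given by FO(<) formulas over the observable symbols and finitely many unary memory predicates, which are updated from the observations by quantifier-free formulas.*

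*Proof.* Let $\Gamma$ be the finite set of truth assignments to the hidden predicates. Given an observation history, the hidden values at different elements evolve independently. The possible hidden parts of the state therefore form a product $\prod_y K(y)$, with $\emptyset\neq K(y)\subseteq\Gamma$. Store $K$ in $|\Gamma|$ unary predicates.

After an update, the new $K(y)$ consists of the hidden values obtained from those old values in $K(y)$, and those input bits at $y$, that produce the new observation at $y$. This is a quantifier-free function of the old $K$, the old and new observations, and the move of $\mathcal B$.

Define a game of perfect information on the observable symbols and $K$. To simulate an update, first store the move of $\mathcal B$, if there is one. Then let $\mathcal A$ choose, for every $y$, his input bits and a value in $K(y)$. An invalid code is read as the first member of $K(y)$ in a fixed enumeration of $\Gamma$. His choice determines the new observation and the new $K$.

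At an original program point $v$, assert that $I[v]$ holds for every member of $\prod_yK(y)$. This assertion is universal, because only the hidden values at the quantified variables and the registers matter. Intermediate points assert *true*.

The sequences of positions in this game correspond to the observation histories of the original game. Such a sequence is safe iff all plays compatible with the history are safe. So an observation-based winning strategy yields a winning strategy in the new game. Conversely, a positional winning strategy in the new game can be followed by maintaining $K$ as memory. Theorem 1 completes the proof. ∎
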